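\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\OO{{\mathcal O}}
\def\PP{{\mathbb P}}
\def\sep{{\mathrm{sep}}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\def\Sp{\mathop{\mathrm{Sp}}\nolimits}

\begin{document}
\title[Symmetric determinantal representations and bitangents]
{The local-global problem for symmetric determinantal representations via triples of bitangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishitsuka and Ito showed that, over global fields of characteristic
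not two, the existence of a symmetric determinantal representation
obeys the local-global principle for smooth conics and cubics,
and that every smooth quartic with surjective mod $2$ Galois representation
violates it over some finite extension.
We give short proofs of both theorems.
For quartics, we use a Klein four-group which fixes no theta characteristic,
although each of its involutions fixes an azygetic triple of bitangents.
The contact divisors of these bitangents give the required line bundles directly,
so neither Brauer groups nor rational points on the quartic are needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth plane curve $C \subset \PP^2_k$ of degree $n$ over a field $k$.
A {\em symmetric determinantal representation} of $C$ over $k$ is
a symmetric $n \times n$ matrix $A$ of linear forms in $k[X_0,X_1,X_2]$
such that $\det A = 0$ is an equation of $C$.
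The purpose of this paper is to simplify the proofs of the following two theorems
of Ishitsuka and Ito (\cite[Theorems 1.1, 1.2 and 5.1]{IshitsukaIto}).
In both, $K$ is a global field whose characteristic is not two.

\begin{thm}[see Section \ref{Section:ConicsCubics}]
\label{Main1}
Let $C \subset \PP^2_K$ be a smooth conic (resp.\ cubic).
Suppose that $C$ has a symmetric determinantal representation over $K_v$
for every place $v$ of $K$, with at most one exception (resp.\ finitely many exceptions).
Then it has one over $K$.
\end{thm}

\begin{thm}[see Subsection \ref{Subsection:Proof}]
\label{Main2}
Let $C \subset \PP^2_K$ be a smooth quartic for which
\[
\rho_{C,2} \colon \Gal(K^{\sep}/K) \longrightarrow
\Sp\big(\Jac(C)[2](K^{\sep})\big) \cong \Sp_6(\F_2)
\]
is surjective.
Then $K$ has a finite separable extension $L$ such that
$C$ has a symmetric determinantal representation over every completion of $L$,
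but none over $L$.
\end{thm}

As explained in \cite{IshitsukaIto}, results of Harris and Shioda
(\cite[p.\ 721]{Harris}, \cite[Theorem 7]{Shioda}) supply such quartics
over $\Q$, and over $\F_p(T)$ for $p \neq 2,3,5,7,11,29,1229$.

The study of symmetric determinantal representations began with
Hesse and Dixon (\cite{Hesse}, \cite{Dixon}).
Like \cite{IshitsukaIto}, we start from two classical results:
the description of these representations by theta characteristics,
in the form given by Beauville,
and Mumford's description of theta characteristics by quadratic forms over $\F_2$.
We also take from \cite{IshitsukaIto} the plan of the proofs.
For conics and cubics, it is to reduce to rational points and to rational $2$-torsion points.
For quartics, it is to choose a subgroup of $\Sp_6(\F_2)$ whose elements
have fixed points but no common one,
and then to extend the base field until all decomposition groups are cyclic.

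In \cite{IshitsukaIto}, this subgroup is a dihedral group built from
norms and traces of finite fields.
It yields only Galois invariant {\em classes} of line bundles over the completions,
and their descent is obstructed by the Brauer group.
The obstruction is removed by adjoining a point of $C$,
which involves Bertini's theorem and a bound on the index of subgroups of $\Sp_6(\F_2)$.
The decomposition groups are then adjusted by Krasner's lemma.
Later, Ishitsuka, Ito, Ohshita, Taniguchi and Uchida showed that
every $K$ carries some quartic violating the local-global principle
(\cite[Theorem 8.1]{IIOTU}).
That is a different statement, which we do not reprove.
Its proof relies on the same descent, on subgroups checked by computer
(for example elementary abelian ones of order $32$),
and on results about the inverse Galois problem.

Our proof of Theorem \ref{Main2} runs as follows.
An isotropic plane in $\Jac(C)[2]$ gives three commuting transvections,
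and their pairwise products generate a Klein four-group $G$.
A one-line formula shows that $G$ fixes no theta characteristic, whereas
each involution in $G$ fixes three {\em odd} theta characteristics
$\theta_1,\theta_2,\theta_3$ such that $\theta_1+\theta_2-\theta_3$ is even.
The point of working with odd classes is that each contains exactly one effective divisor,
so it descends automatically.
Thus we get a biquadratic extension $M(\sqrt{a},\sqrt{b})/M$ such that
$C$ has a representation over each of the three intermediate fields, but none over $M$.
Adjoining one square root to $M$ makes one of $a,b,ab$ a square at every place,
and this finishes the proof.

Two of the ingredients are familiar from other settings.
The three odd classes correspond to an azygetic triple of bitangents,
and the passage from such a triple to a determinantal representation is classical
(see \cite[\S 2]{PSV}).
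The group $G$ is the Galois group of the well-known polynomial
$f=(x^2-a)(x^2-b)(x^2-ab)$, placed in $\mathfrak{S}_6 \cong \Sp_4(\F_2) \subset \Sp_6(\F_2)$
through the genus two curve $y^2=f(x)$.
For curves without Galois invariant theta characteristics,
including one which has them everywhere locally,
see Poonen and Rains (\cite[\S 3]{PoonenRains}).

Section \ref{Section:Theta} states the results of Beauville and Mumford.
Section \ref{Section:ConicsCubics} treats conics and cubics;
there, too, an explicit divisor replaces the Brauer group.
Section \ref{Section:Quartics} treats quartics.

\subsection*{Notation}

All base fields have characteristic different from two.
We write $k^{\sep}$ for a separable closure of $k$, and $\Gamma_k := \Gal(k^{\sep}/k)$.
The base change of $C$ to an extension $k'$ of $k$ is $C_{k'}$.
Picard groups are written additively, and $h^0 := \dim H^0$.

\section{Theta characteristics and quadratic forms}
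\label{Section:Theta}

Let $C$ be a smooth plane curve over a field $k$.
A class $\theta \in \Pic(C)$ with $2\theta = [\Omega^1_C]$ is a {\em theta characteristic} on $C$.

\begin{thm}[{\cite[Proposition 4.2; see also Theorem B]{Beauville}}]
\label{Theorem:Beauville}
The curve $C$ has a symmetric determinantal representation over $k$
if and only if it has a theta characteristic $\theta \in \Pic(C)$ with $h^0(\theta)=0$.
\end{thm}

We use two elementary facts on base change.
First, $h^0$ does not change under field extensions.
Hence $\Pic(C) \to \Pic(C_{k'})$ is injective,
since a class of degree zero is trivial exactly when $h^0 \neq 0$.
Second, a $\Gamma_k$-invariant {\em divisor} on $C_{k^{\sep}}$ comes from a divisor on $C$,
since each orbit of closed points does.

Put $V := \Jac(C)[2](k^{\sep})$.
The Weil pairing $\langle\,,\rangle$ is a non-degenerate, alternating,
$\Gamma_k$-invariant form on this $\F_2$-vector space.
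By a {\em quadratic form} we always mean a map $Q \colon V \to \F_2$ such that
\[ Q(x+y) = Q(x)+Q(y)+\langle x,y \rangle \qquad (x,y \in V). \]
Such a form is determined by its values on a basis, and these values are arbitrary.
The sum of three quadratic forms is again a quadratic form.
For a symplectic basis $\{e_i,f_i\}$, the element
$\Arf(Q) := \sum_i Q(e_i)Q(f_i)$ depends only on $Q$.
We call $Q$ {\em even} if it is $0$, and {\em odd} if it is $1$.

\begin{thm}[{\cite{Mumford}; over $k^{\sep}$, see \cite[\S 5]{BPS}}]
\label{Theorem:Mumford}
The formula
\[ Q_\theta(x) := h^0(\theta+x)+h^0(\theta) \bmod 2 \]
defines a $\Gamma_k$-equivariant bijection $\theta \mapsto Q_\theta$
from the theta characteristics on $C_{k^{\sep}}$ to the quadratic forms on $V$.
Moreover, $\Arf(Q_\theta) = h^0(\theta) \bmod 2$.
\end{thm}

For $\eta \in V$, the definition gives
$Q_{\theta+\eta}(x) = Q_\theta(x+\eta)+Q_\theta(\eta) = Q_\theta(x)+\langle x,\eta \rangle$.
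Given theta characteristics $\theta_1,\theta_2,\theta_3$,
we apply this with $\eta=\theta_2-\theta_3$ to $\theta=\theta_1$ and to $\theta=\theta_3$, and obtain
\begin{equation}
\label{Equation:Sum}
Q_{\theta_1+\theta_2-\theta_3} = Q_{\theta_1}+Q_{\theta_2}+Q_{\theta_3}.
\end{equation}

\section{The local-global principle in degrees two and three}
\label{Section:ConicsCubics}

\begin{prop}[{cf.\ \cite[\S 4]{IshitsukaIto}}]
\label{Proposition:LowDegree}
A smooth conic (resp.\ cubic) $C \subset \PP^2_k$ has
a symmetric determinantal representation over $k$ if and only if
$C(k) \neq \emptyset$ (resp.\ $\Jac(C)[2](k) \neq 0$).
\end{prop}

\begin{proof}
A representation of a conic is an equation $\ell_0\ell_2-\ell_1^2=0$
with linear forms $\ell_i$ over $k$.
Given one, a common zero of $\ell_0,\ell_1$ in $\PP^2(k)$ lies on $C$.
Conversely, if $C(k) \neq \emptyset$, the ternary form defining $C$
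splits off a hyperbolic plane, so a scalar multiple of it has this shape.

On a cubic, $\Omega^1_C$ is trivial.
By Theorem \ref{Theorem:Beauville}, a representation exists if and only if
$\Pic(C)$ has an element of order two.
Such an element gives a point of order two in $\Jac(C)(k)$.
Conversely, let $\eta \in \Jac(C)(k)$ have order two.
Since $C$ is a torsor under $\Jac(C)$, translation by $\eta$ is a $k$-automorphism $\tau$ of $C$,
and $[\tau(P)-P]=\eta$ for each geometric point $P$.
Let $H$ be the divisor of degree $3$ cut out by a line over $k$.
Then $\tau(H)-H$ is a divisor over $k$ whose class is $3\eta=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
We use Proposition \ref{Proposition:LowDegree} over $K$ and its completions.
For a conic, the number of places with $C(K_v)=\emptyset$ is at most one,
and it is even by Hilbert reciprocity.
So it is zero, and $C(K) \neq \emptyset$ by the Hasse--Minkowski theorem
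(\cite[\S 66, \S 71]{OMeara}).

For a cubic, suppose that $\Jac(C)[2](K)=0$.
Then $\Gamma_K$ permutes the three points of order two transitively,
so some element acts as a $3$-cycle.
By Chebotarev's density theorem, Frobenius acts as a $3$-cycle at infinitely many places $v$.
At these places $\Jac(C)[2](K_v)=0$, contrary to the hypothesis.
\end{proof}

\section{Failure of the local-global principle in degree four}
\label{Section:Quartics}

In the first two subsections, $C$ is a smooth plane quartic over a field $k$, so $\dim V=6$.

\subsection{Representations from three bitangents}

\begin{prop}
\label{Proposition:Bitangents}
If $\Gamma_k$ fixes each of three odd quadratic forms whose sum is even,
then $C$ has a symmetric determinantal representation over $k$.
\end{prop}

\begin{proof}
Theta characteristics on $C_{k^{\sep}}$ have degree $2$.
They satisfy $h^0 \leq 1$, because a smooth plane quartic is not hyperelliptic.
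By Theorem \ref{Theorem:Mumford}, the three forms therefore correspond to
$\Gamma_k$-invariant theta characteristics $\theta_1,\theta_2,\theta_3$ with $h^0(\theta_i)=1$.
The unique effective divisor $D_i$ in the class $\theta_i$ is $\Gamma_k$-invariant,
hence defined over $k$.
So $\OO_C(D_1+D_2-D_3)$ is a theta characteristic on $C$ itself.
Its $h^0$ is even by (\ref{Equation:Sum}), hence zero.
Now apply Theorem \ref{Theorem:Beauville}.
\end{proof}

\subsection{A group theoretic lemma}

\begin{lem}
\label{Lemma:Klein}
There is a Klein four-group $G \subset \Sp(V)$ such that
\begin{enumerate}
\item[(a)] no quadratic form is fixed by $G$, and
\item[(b)] each involution in $G$ fixes each of three odd quadratic forms whose sum is even.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\{0,u_1,u_2,u_3\} \subset V$ be a plane on which $\langle\,,\rangle$ vanishes.
The transvections $t_i(x) := x+\langle x,u_i \rangle u_i$ are
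distinct commuting involutions in $\Sp(V)$, so
\[ G := \{ 1,\ t_1t_2,\ t_1t_3,\ t_2t_3 \} \]
is a Klein four-group.
For $i \neq j$ we have $t_it_j(x) = x+\langle x,u_i \rangle u_i+\langle x,u_j \rangle u_j$,
and thus
\[
Q(t_it_j(x)) = Q(x) + \big(Q(u_i)+1\big)\langle x,u_i \rangle + \big(Q(u_j)+1\big)\langle x,u_j \rangle
\]
for every quadratic form $Q$.
Hence $t_it_j$ fixes $Q$ if and only if $Q(u_i)=Q(u_j)=1$.
Since $Q(u_3)=Q(u_1)+Q(u_2)$, the three values $Q(u_i)$ are never all $1$.
This proves (a).

By symmetry, it suffices to prove (b) for $t_1t_2$.
Choose a symplectic basis with $e_1=u_1$ and $e_2=u_2$.
For $r,s \in \F_2$, let $Q_{rs}$ be the quadratic form with values
\[ (e_1,f_1;\ e_2,f_2;\ e_3,f_3) \longmapsto (1,1;\ 1,0;\ r,s). \]
It is fixed by $t_1t_2$, and $\Arf(Q_{rs})=1+rs$.
So $Q_{00},Q_{01},Q_{10}$ are odd, and their sum $Q_{11}$ is even.
\end{proof}

\subsection{Construction of the counterexamples}
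\label{Subsection:Proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Take $G$ as in Lemma \ref{Lemma:Klein}.
Let $M \subset E$ be the fixed fields of $\rho_{C,2}^{-1}(G)$ and $\Ker \rho_{C,2}$.
As $G$ lies in the image of $\rho_{C,2}$, we have $\Gal(E/M) \cong G$.
Write $E=M(\sqrt{a},\sqrt{b})$ with $a,b \in M^{\times}$.
The fields
\begin{equation}
\label{Equation:Fields}
M(\sqrt{a}), \qquad M(\sqrt{b}), \qquad M(\sqrt{ab})
\end{equation}
are the fixed fields of the three involutions in $G$.
By Lemma \ref{Lemma:Klein} (b) and Proposition \ref{Proposition:Bitangents},
$C$ has a symmetric determinantal representation over each of them.

Let $S$ be the finite set of places of $M$ which are archimedean,
or at which one of $2,a,b$ is not a unit.
Fix a place $v_0 \notin S$.
The squares are open in each $M_v^{\times}$, so weak approximation gives
$c \in M^{\times}$ such that $c/a$ is a square in $M_v$ for all $v \in S$,
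and $c$ is a uniformizer at $v_0$.
We put
\[ L := M(\sqrt{c}). \]

Let $w$ be a place of $L$ above a place $v$ of $M$.
If $v \in S$, then $a$ is a square in $L_w$.
If $v \notin S$, the squares have index two in the unit group of $M_v$,
so one of $a,b,ab$ is a square in $M_v$.
In either case, one of the fields (\ref{Equation:Fields}) embeds in $L_w$ over $M$.
Hence $C$ has a symmetric determinantal representation over $L_w$.

The place $v_0$ ramifies in $L$ but not in $E$.
Hence $L \cap E=M$, and $\rho_{C,2}(\Gamma_L)=G$.
By Theorem \ref{Theorem:Mumford}, a theta characteristic on $C_L$ would give
a quadratic form fixed by $G$, which Lemma \ref{Lemma:Klein} (a) forbids.
By Theorem \ref{Theorem:Beauville},
$C$ has no symmetric determinantal representation over $L$.
\end{proof}

\subsection{Concluding remarks}

\begin{rem}
Surjectivity was used only to ensure that the image of $\rho_{C,2}$ contains $G$.
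So Theorem \ref{Main2} holds for every smooth quartic whose Galois image
contains a conjugate of $G$, whether or not it has a $K$-rational point.
(The hypothesis is also weakened in \cite{IshitsukaIto},
where more subgroups are allowed but a rational point is required.)
\end{rem}

\begin{rem}
Bitangents of $C$ correspond, Galois equivariantly, to odd theta characteristics.
The proof therefore also shows that $C$ has a bitangent over every completion of $L$,
but none over $L$.
For earlier quartics with this property, see \cite{IIOTU}.
\end{rem}

\end{document}
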